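\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs of some properties of Tukey's half-space depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dutta, Ghosh and Chaudhuri proved that a unimodal $l_p$-symmetric density has the same contours as its half-space depth only when $p=2$. We derive this from a single estimate, valid for all $0<p\le\infty$: in a coordinate plane, the depth falls away from the center at a rate proportional to the \emph{dual} norm. The proof uses H\"older's inequality, Fubini's theorem and dominated convergence, and it never identifies a minimizing half-space. We also give short proofs of the same authors' theorems on angular symmetry and on vanishing depth in infinite dimensions.
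\end{abstract}

\section{Introduction}

Half-space depth, introduced by Tukey \cite{Tukey}, ranks points by how central they are for a distribution. For a random vector $X$ in a Euclidean or Hilbert space, the depth of $x$ is
\[
\HD(x)=\inf_{u\ne0}P\{\ip{u}{X-x}\ge0\}.
\]
A unimodal density also ranks points from the center outwards, and under spherical symmetry the two rankings agree. Dutta, Ghosh and Chaudhuri \cite{DGC} asked whether they can agree for a density $\psi(\|x\|_p)$ with $p\ne2$, and showed that they cannot. Their proof separates the cases $p=\infty$, $1\le p<\infty$ and $p<1$, and it uses four lemmas. Three of these compare half-spaces by matching regions point by point, and the fourth compares two marginal densities at zero.

We know of no other proof for general $\psi$. For uniform distributions on convex bodies, depth regions are convex floating bodies (see \cite{NSW}). Werner and Ye \cite{WY} showed, using strict convexity and a curvature formula, that for $1\le p\le\infty$, $p\ne2$, no floating body of the $l_p$ ball is a dilate of that ball. Dual norms are also known to describe the depth when the characteristic function, rather than the density, depends only on an $l_p$ norm \cite{MT,CT}.

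In Section \ref{s2}, we prove the contour theorem from one lemma, with no division into ranges of $p$. We keep from \cite{DGC} the idea of comparing a point on an axis with a point on a diagonal, and their fourth lemma already finds the obstruction at the origin. The simplification is that the depths of these points need not be computed. Their first-order behavior suffices, and it follows by integrating along parallel lines. Two classical geometric ideas lie behind this. Integration along parallel chords gives the derivative of the covariogram at the origin (see \cite{Matheron,Schm}). Also, the intersection body of a symmetric planar body is a dilate of that body turned through a right angle (see \cite{Gardner}). Neither result is needed below.

Sections \ref{s3} and \ref{s4} concern the other two theorems of \cite{DGC} and are independent of Section \ref{s2}. The lemmas and the remaining proofs are collected in the Appendix.

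\section{Depth contours of $l_p$-symmetric densities}\label{s2}

Let $d\ge2$ and $0<p\le\infty$. Let $X$ have density $f(x)=\psi(\|x\|_p)$ on $\R^d$, where $\psi:[0,\infty)\to[0,\infty)$ is non-increasing. As in \cite{DGC}, the density contours are the spheres $\{x:\|x\|_p=r\}$. We identify $x\in\R^2$ with $(x_1,x_2,0,\ldots,0)\in\R^d$.

\subsection{Contours under spherical symmetry}

If $p=2$, then $\ip{u}{X}$ has the law of $X_1$ for every unit vector $u$, so $\HD(x)=P(X_1\ge\|x\|_2)$. The density of $X_1$ is non-increasing on $(0,\infty)$, so this probability decreases strictly in $\|x\|_2$ as long as it is positive. The depth contours are therefore the Euclidean spheres.

\subsection{Contours near the center for arbitrary $p$}

Define $q$ by $1/p+1/q=1$ if $p\ge1$, and put $q=\infty$ if $p<1$. Let
\[
C=\int_{\R^{d-1}}\psi(\|z\|_p)\,dz .
\]
This is a positive multiple of $\int_0^\infty r^{d-2}\psi(r)\,dr$. Since $\psi\le\psi(0)$ and $0<\int_0^\infty r^{d-1}\psi(r)\,dr<\infty$, we have $0<C<\infty$. Lemma \ref{l1} in the Appendix shows that, for every $x\in\R^2$,
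\begin{equation}\label{slope}
\HD(tx)=\tfrac12-C\|x\|_q\,t+o(t)\qquad\text{as }t\downarrow0 .
\end{equation}
The points $(2^{1/p}t,0)$ and $(t,t)$ lie on one density contour. By \eqref{slope},
\[
\HD(2^{1/p}t,0)-\HD(t,t)=C\,(2^{1/q}-2^{1/p})\,t+o(t).
\]
Their depths thus differ for all small $t>0$ unless $p=q$, that is, unless $p=2$. This proves the following result, which is Theorem 1 of \cite{DGC}.

\begin{theorem}\label{t1}
Let $d\ge2$ and $0<p\le\infty$, and let $f(x)=\psi(\|x\|_p)$ be a density on $\R^d$ with $\psi$ non-increasing. Its half-space depth contours and its density contours coincide if and only if $p=2$.
\end{theorem}

No moments, continuity or strict monotonicity were assumed. The argument also shows that, for $p\ne2$, the depth is non-constant on \emph{every} sufficiently small $l_p$ sphere. As an illustration, the uniform distribution on $[-1,1]^2$ has depth $(1-|x_1|)(1-|x_2|)/2$ on the square \cite{RR}, which agrees with \eqref{slope} for $q=1$ and $C=1/2$.

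The finiteness of $\psi(0)$ served only to make $C$ finite. The proof in \cite{DGC} relies on this too, since its Lemma 4 cancels the marginal density at zero, which is $C$. The theorem remains true if one admits an arbitrary pole, $\psi(0)=\infty$. We prove this supplement as Lemma \ref{l2}; it plays no part in the argument above.

\section{Points of depth one half}\label{s3}

The second theorem of \cite{DGC} describes when a half-space median $\mu$ has depth $1/2$. We assume $P(X=\mu)=0$, so that the direction from $\mu$ to $X$ is defined.

\begin{theorem}\label{t2}
Let $X$ be a random vector in $\R^d$ with $P(X=\mu)=0$, and put $U=(X-\mu)/\|X-\mu\|_2$. Then $\HD(\mu)=1/2$ if and only if $U$ and $-U$ have the same law.
\end{theorem}

This was proved earlier by Rousseeuw and Struyf \cite{RS}, and its geometric form goes back to Funk and Schneider (see \cite{NSW}). The argument in \cite{DGC} rotates a hyperplane in angular coordinates. In the Appendix, we instead choose the normal vector from a Gaussian distribution. This treats all dimensions together and allows hyperplanes to carry mass.

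\section{Vanishing depth in infinite dimensions}\label{s4}

The third theorem of \cite{DGC} shows that in the sequence space $l_2$, almost every point can have depth zero.

\begin{theorem}\label{t3}
Let $X=(X_1,X_2,\ldots)$ have independent coordinates with mean zero and variances $\sigma_i^2>0$. Suppose that $\sum_i\sigma_i^2<\infty$ and $K=\sum_iE(X_i^4)/(i^2\sigma_i^4)<\infty$. Then $\HD(x)=0$ for almost every $x\in l_2$ with respect to the law of $X$.
\end{theorem}

The original proof combines Chebyshev's inequality, a lemma on weighted sequences and the strong law of large numbers. The extensions in \cite{CC,KZ} also first bound the depth at a fixed point and then show that a random series diverges. We use the same kind of linear functional, with additional weights $1/i$, at a random point. One application of Chebyshev's inequality then suffices.

\section*{Appendix}

\begin{lemma}\label{l1}
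In the setting of Section \ref{s2}, for every non-zero $x\in\R^2$,
\[
\lim_{t\downarrow0}\frac{1/2-\HD(tx)}{t}=C\|x\|_q .
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $|\det(x,y)|\le\|x\|_q\|y\|_p$ for $y\in\R^2$, with equality for some $y\ne0$. (For $p<1$, use $\|y\|_1\le\|y\|_p$, which is an equality on the axes.) Choose $v\in\R^2$ with $\det(x,v)=\|x\|_q\|v\|_p=1$. Since $\det(x,sx+av)=a$, we have
\[
\|sx+av\|_p\ \ge\ |a|/\|x\|_q\ =\ \|av\|_p\qquad(s,a\in\R).
\]
Write points of $\R^d$ as $(sx+av,w)$ with $w\in\R^{d-2}$, omitting $w$ if $d=2$. These coordinates have Jacobian one, and the density $h(s,a,w)=f(sx+av,w)$ satisfies
\begin{equation}\label{max}
h(s,a,w)\le h(0,a,w),\qquad \iint h(0,a,w)\,da\,dw=C\|x\|_q .
\end{equation}

Let $H=\{y:\ip{u}{y}\ge t\ip{u}{x}\}$, with $0\ne u\in\R^d$, be any half-space whose boundary contains $tx$. Since $f$ is even, $P(\ip{u}{X}\ge0)=1/2$. The slab $\{y:0\le\ip{u}{y}<t\ip{u}{x}\}$ is either empty or meets each line of fixed $(a,w)$ in an $s$-interval of length $t$. By Fubini's theorem and \eqref{max},
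\[
\frac{1/2-P(X\in H)}{t}\le C\|x\|_q .
\]
For the particular half-space $H=\{s\ge t\}$, the left side equals
\[
\int_0^1\!\!\iint h(tr,a,w)\,da\,dw\,dr .
\]
As $\psi$ has at most countably many discontinuities, the integrand tends to $h(0,a,w)$ almost everywhere as $t\downarrow0$. By \eqref{max} and dominated convergence, the integral tends to $C\|x\|_q$.
\end{proof}

The next lemma is needed only for poles so strong that $C=\infty$. It follows the outline of \cite{DGC}, with exact depths and then a comparison of variances. The depths come from the one-dimensional idea behind Anderson's inequality \cite{Anderson}, and the standard device of Mellin transforms removes the need for moments.

\begin{lemma}\label{l2}
Theorem \ref{t1} remains valid when $\psi(0)=\infty$ is allowed.
\end{lemma}

\begin{proof}
The case $p=2$ is unchanged. Conversely, suppose that $\HD(2^{1/p}t,0)=\HD(t,t)$ for all $t>0$.

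Use the coordinates above with $x=(1,0)$, $v=(0,1)$ or, if $p\ge1$, with $x=(1,1)$, $v=(-1/2,1/2)$. In both cases $\|sx+av\|_p$ is even in $s$ and non-decreasing in $|s|$ (by convexity in the second case). So on each line of fixed $(a,w)$, the interval $[-t,t]$ has the largest mass among $s$-intervals of length $2t$. If $\ip{u}{x}>0$, then $1-2P(X\in H)$ is the mass of the slab $\{y:|\ip{u}{y}|<t\ip{u}{x}\}$, which is therefore at most the mass of $\{|s|<t\}$. If $\ip{u}{x}\le0$, then $P(X\in H)\ge1/2$. Hence
\[
\HD(t,0)=P(X_1\ge t)\quad\text{and, if }p\ge1,\quad \HD(t,t)=P(X_1+X_2\ge2t).
\]

A half-space containing $(t,t)$ contains $(2t,0)$ or $(0,2t)$, so $\HD(t,t)\ge P(X_1\ge2t)$. For $p<1$ and small $t$, this exceeds $P(X_1\ge2^{1/p}t)$, a contradiction. Thus $p\ge1$, and $|X_1|$ has the law of $2^{1/p-1}|X_1+X_2|$.

Since $\psi$ is non-increasing, $f$ is a mixture of uniform densities on centered $l_p$ balls. So $X$ has the law of $RV$, with $V$ uniform on the unit ball and $R>0$ independent of $V$. Put $A=|V_1|$ and $B=2^{1/p-1}|V_1+V_2|$. These variables are bounded and have bounded densities, so $g(z)=E(A^z)-E(B^z)$ is holomorphic for $\operatorname{Re}z>-1$. As $RA$ and $RB$ have the same law, $E(R^{i\tau})g(i\tau)=0$ for real $\tau$. The first factor is non-zero near $\tau=0$, so $g\equiv0$ by the identity theorem. Finally, $g(2)=(1-2^{2/p-1})E(V_1^2)$, which forces $p=2$.
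\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $G$ be a standard Gaussian vector independent of $U$, and let $\Phi$ be the standard normal distribution function. Conditioning on $G$ gives the inequality below, and conditioning on $U$ gives the equality:
\[
\HD(\mu)\le P(\ip{G+a}{U}\ge0)=E\,\Phi(\ip{a}{U})\qquad(a\in\R^d).
\]
Taking $a=0$ gives $\HD(\mu)\le1/2$. If $U$ is symmetric, then $P(\ip{u}{U}\ge0)\ge1/2$ for all $u$, so $\HD(\mu)=1/2$.

Conversely, if $\HD(\mu)=1/2$, then the odd function $a\mapsto E\,\Phi(\ip{a}{U})-1/2$ is non-negative, and hence zero. Now $\Phi(t)-1/2=\sum_{k\ge0}c_kt^{2k+1}$ for all $t$, with every $c_k\ne0$. Since $U$ is bounded,
\[
\sum_{k\ge0}c_kt^{2k+1}E\big(\ip{a}{U}^{2k+1}\big)=0\qquad\text{for all }t\text{ and }a.
\]
All odd moments of $\ip{a}{U}$ therefore vanish, and so does $E\sin\ip{a}{U}$. The characteristic function of $U$ is real, so $U$ is symmetric.
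\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The depth is measurable, being an infimum of upper semicontinuous functions. Let $Y$ be an independent copy of $X$, and set
\[
T_n=\sum_{i=1}^n\frac{Y_i(Y_i-X_i)}{i\sigma_i^2}.
\]
The summands are independent, with means $1/i$ and variances $E(X_i^4)/(i^2\sigma_i^4)$. Given $Y$, the event $\{T_n\le0\}$ has the form $\{\ip{u}{X-Y}\ge0\}$ with $u\in l_2$, so its conditional probability is at least $\HD(Y)$. By Chebyshev's inequality,
\[
E\,\HD(Y)\le P(T_n\le0)\le\frac{K}{(1+1/2+\cdots+1/n)^2}\longrightarrow0 .
\]
Hence $\HD(Y)=0$ almost surely.
\end{proof}

\end{document}
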